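\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\cycle}{cycle}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ecycle}{ecycle}
\DeclareMathOperator{\ecut}{ecut}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\edit}{edit}
\DeclareMathOperator{\surf}{surf}

\title{Isomorphism for lifts and projections of cycle matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitney proved that two graphs have the same cycle matroid exactly when they are related by Whitney-flips. We prove that this theorem is stable. If the rank functions of two graphs differ by at most $k$ on every set of edges, then one graph can be turned into the other by Whitney-flips and $O(k)$ vertex splittings and identifications. No connectivity is assumed, and the bound is best possible up to the constant. This solves the Isomorphism Problem, up to a constant factor, for lifts and projections of cycle matroids of every rank. Even cycle matroids, even cut matroids and lift matroids of biased graphs are the first case. We also prove a stable form of Whitney's planarity criterion: if the rank function of one graph is within $k$ of the dual rank function of another, then Whitney-flips and $O(k)$ splittings and identifications turn them into dual graphs on a surface of Euler genus $O(k)$.
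\end{abstract}

\section{Introduction}

Our matroid terminology follows Oxley~\cite{Oxley}. Graphs are finite and may have loops and parallel edges. Isolated vertices play no role, so we add and discard them freely.

Let $G$ be a graph with edge set $E$, and let $X\subseteq E$. We write $\bar X$ for $E-X$, $G[X]$ for the subgraph formed by $X$, and $r_G(X)$ for the size of a largest forest in $X$. The \emph{boundary} of $X$ consists of the vertices incident with both $X$ and $\bar X$. We call $X$ a \emph{cycle} if all degrees in $G[X]$ are even. A \emph{circuit} is a minimal non-empty cycle. The cycles and the cuts of $G$ form binary spaces $\cycle(G)$ and $\cut(G)$. As in~\cite{GPW}, we identify a binary matroid with its space of cycles. Thus $\cycle(G)$ is the cycle matroid of $G$, with rank function $r_G$, and $\cut(G)$ is its dual.

If the boundary of $X$ is $\{u,v\}$, the \emph{Whitney-flip} on $X$ exchanges the roles of $u$ and $v$ in $G[X]$. Identifying two vertices in different components, and the reverse operation, also count as Whitney-flips. Graphs related by a sequence of Whitney-flips are \emph{equivalent}.

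\begin{theorem}[Whitney \cite{W33}]\label{whitney}
Two graphs with the same edge set have the same cycle matroid if and only if they are equivalent.
\end{theorem}

Several classes of matroids arise by changing a cycle matroid slightly. For $\Sigma\subseteq E$, the \emph{even cycle matroid} $\ecycle(G,\Sigma)$ consists of the cycles that meet $\Sigma$ in an even number of edges. For a set $T\subseteq V(G)$ of even size, the \emph{even cut matroid} $\ecut(G,T)$ consists of the cuts $\delta_G(U)$ with $|U\cap T|$ even. Other examples are the lift matroids of biased graphs~\cite{Zas} and the low-rank perturbations of cycle matroids in the structure theory of Geelen, Gerards and Whittle~\cite{GGW}. A matroid in one of these classes can have inequivalent underlying graphs, but the rank functions of these graphs are always close. Hence the problem of relating two representations is, for each class, a case of the following question.

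\medskip\noindent
\textbf{Isomorphism Problem:} How are two graphs related if their rank functions differ by at most $k$ on every set of edges?
\medskip

The earlier answers known to us concern $k\le 1$. Shih~\cite{Shih} described the pairs in which $\cycle(G)$ is a hyperplane of $\cycle(H)$. Gerards, Lov\'asz, Schrijver, Seymour and Truemper independently treated the even cycle matroids that are graphic (see~\cite{GPW}). Guenin, Pivotto and Wollan~\cite{GPW} described two classes of pairs of signed graphs with the same even cycles, and conjectured a description of the remaining pairs. Guenin, Heo and Pivotto treated $4$-connected signed graphs and grafts (see~\cite{Heo}), and Chen and Gao~\cite{CG} treated bicircular lift matroids. In another direction, Borb\'enyi, Terlov and T\'oth~\cite{BTT} extended the case $k=0$ to graphings.

We answer the question for all $k$, up to a constant factor. A \emph{move} is the identification of two distinct vertices, or the reverse operation, which is called \emph{splitting} a vertex. A move changes the rank of each set by at most one. Our main result is that moves and Whitney-flips account for all pairs of graphs with close rank functions.

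\begin{theorem}\label{intro:main}
There is an absolute constant $C$ with the following property. If $G$ and $H$ have the same edge set $E$ and $|r_G(X)-r_H(X)|\le k$ for all $X\subseteq E$, then $H$ can be obtained from $G$ by a sequence of Whitney-flips and at most $Ck$ moves.
\end{theorem}

The Whitney-flips must be allowed between the moves, even for $3$-connected graphs. Here is an instance of one of Shih's constructions. Let $G$ be a wheel with $n\ge5$ spokes $s_i$ and rim edges $t_i$, where each $\{s_i,t_i,s_{i+1}\}$ is a triangle. Let $H$ have vertex set $\mathbb Z_n$, with $s_i$ joining $i-1$ to $i$ and $t_i$ joining $i-1$ to $i+1$. Then $\cycle(G)$ is a hyperplane of $\cycle(H)$, although no vertex of $G$ has the same incident edges as a vertex of $H$. Three moves suffice: split a rim vertex, use Whitney-flips to turn the resulting fan into a strip of triangles, and close the strip by two identifications.

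Our constant $C$ is large. For $k=1$, Theorem~\ref{intro:main} therefore does not give the exact list of operations conjectured in~\cite{GPW}.

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:results} we state a sharper form of Theorem~\ref{intro:main} and a companion result comparing a cycle matroid with a cut matroid. Section~\ref{sec:rank} passes from rank functions to cycle spaces. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

We regard sets as vectors over $GF(2)$, so $+$ denotes symmetric difference. All constants hidden by $O(\cdot)$ are absolute.

\subsection{Distance between matroids}

For binary matroids $M$ and $N$ on $E$, viewed as spaces of cycles, define
\begin{align*}
\gap(M,N)&=\dim M-\dim(M\cap N),\\
\dist(M,N)&=\gap(M,N)+\gap(N,M),\\
\disc(M,N)&=\max_{X\subseteq E}|r_M(X)-r_N(X)|.
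\end{align*}
The function $\dist$ is a metric, and it is unchanged when both matroids are dualized. It is the distance used to measure perturbations in~\cite{GGW}.

\begin{RE}\label{minors}
Deleting the same set from $M$ and $N$, or contracting the same set in both, does not increase $\gap(M,N)$. Moreover $\disc(M,N)\le\dist(M,N)$.
\end{RE}
\begin{proof}
The space $M/(M\cap N)$ is replaced by a subspace under deletion and by a quotient under contraction. The inequality follows because $r_M(X)=|X|-\dim(M\setminus\bar X)$.
\end{proof}

A \emph{pair} $(G,H)$ consists of two graphs with the same edge set. We abbreviate $\gap(\cycle(G),\cycle(H))$ to $\gap(G,H)$, and likewise for $\dist$ and $\disc$. Let $\partial_GX$ be the set of vertices of odd degree in $G[X]$. The map $\partial_G$ is linear, its values have even size, and its kernel is $\cycle(G)$. Hence
\[
\gap(G,H)=\dim\partial_H(\cycle(G)).
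\]

\subsection{Moves and connectivity}

Let $\edit(G,H)$ be the least number of moves in a sequence of moves and Whitney-flips that turns $G$ into $H$. This is finite, since all vertices of a graph can be identified. It is symmetric, satisfies the triangle inequality, and is subadditive over disjoint unions. By Theorem~\ref{whitney}, it depends only on the two cycle matroids and is zero exactly when they are equal. It does not increase when an edge is deleted from both graphs. An identification adds at most one dimension to the cycle space, so $\dist(G,H)\le\edit(G,H)$.

Let $\lambda_G(X)=r_G(X)+r_G(\bar X)-r_G(E)$. This is at most the size of the boundary of $X$, and it changes by at most one when an edge is added to $X$. Clearly $|\lambda_G(X)-\lambda_H(X)|\le3\disc(G,H)$.

\begin{RE}\label{blocks}
If $X_0$ is a union of blocks of $G[X]$, then $\lambda_G(X_0)\le\lambda_G(X)$.
\end{RE}
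\begin{proof}
We have $r_G(X)=r_G(X_0)+r_G(X-X_0)$ and $r_G(\bar X_0)\le r_G(X-X_0)+r_G(\bar X)$.
\end{proof}

\begin{LE}\label{separate}
For every pair $(G,H)$ and every set $X$ of edges,
\[
\edit(G,H)\le\edit(G[X],H[X])+\edit(G/X,H/X)+12\lambda_G(X)+12\lambda_H(X).
\]
\end{LE}
\begin{proof}
It suffices to turn $G$ into the disjoint union of $G[X]$ and $G/X$ with at most $12\lambda_G(X)$ moves. We may replace $G$ by an equivalent graph. Among those in which every component is a block, take one in which the boundary of $X$ is smallest.

Form a bipartite graph $B$ whose nodes are the components of $G[X]$ and of $G[\bar X]$. Each boundary vertex gives an edge of $B$, joining the two components that contain it. Counting vertices and components shows that $\lambda_G(X)=\dim\cycle(B)$. No node of $B$ has degree one, since $G$ has no cut-vertex.

Suppose that two adjacent nodes $K,K'$ have degree two and do not form a component of $B$. Then the boundary of $K\cup K'$ consists of one vertex of $K$ and one of $K'$. After the Whitney-flip on $K\cup K'$, neither is in the boundary of $X$. This contradicts the choice of $G$.

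Thus each component of $B$ with an edge is a pair of parallel edges, or is obtained from a graph of minimum degree at least three by subdividing each edge at most once. It follows that $|E(B)|\le6\dim\cycle(B)$. So $X$ has at most $6\lambda_G(X)$ boundary vertices. Splitting them separates $G[X]$ from $G[\bar X]$, and identifying some of them turns $G[\bar X]$ into $G/X$.
\end{proof}

\subsection{Paths and connected subgraphs}

Suppose that the edges of a graph are labelled by vectors in a binary space. The label of a set of edges is the sum of the labels of its members. For a set $A$ of vertices, an \emph{$A$-path} is a path with distinct ends in $A$ and no interior vertex in $A$. It is \emph{non-zero} if its label is non-zero.

\begin{theorem}[Chudnovsky, Geelen, Gerards, Goddyn, Lohman and Seymour \cite{CGGGLS}]\label{apaths}
For every $n\ge1$, either there are $n$ vertex-disjoint non-zero $A$-paths, or some set of at most $2n-2$ vertices meets every non-zero $A$-path.
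\end{theorem}

\begin{theorem}[Mader \cite{Mader}]\label{mader}
Every simple graph of average degree at least $4n$ has an $n$-connected subgraph.
\end{theorem}

\section{Isomorphism theorems}\label{sec:results}

\subsection{Two cycle matroids}

The following result contains Theorem~\ref{intro:main}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every pair $(G,H)$ satisfies
\[
\disc(G,H)\le\dist(G,H)\le\edit(G,H)\le C\cdot\disc(G,H).
\]
\end{theorem}

The first two inequalities were noted above. Since $\dist(G,H)$ can be computed by Gaussian elimination, both $\disc(G,H)$ and $\edit(G,H)$ can be approximated within a constant factor in polynomial time.

An elementary lift or projection of a matroid changes the rank of each set by at most one. So we obtain the following statement, in which $M$ need not be representable over any field.

\begin{CO}\label{lifts}
If a matroid $M$ can be obtained from each of $\cycle(G)$ and $\cycle(H)$ by at most $k$ elementary lifts and projections, then $\edit(G,H)\le2Ck$.
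\end{CO}

The lift matroid of a biased graph, and in particular an even cycle matroid, is an elementary lift of the cycle matroid of the underlying graph. The dual of an even cut matroid is an elementary projection of it.

\begin{CO}
Suppose that $\ecycle(G,\Sigma)=\ecycle(H,\Sigma')$, or that $\ecut(G,T)=\ecut(H,T')$, or that $G$ and $H$ underlie biased graphs with the same lift matroid. Then $G$ and $H$ are related by Whitney-flips and at most $2C$ moves.
\end{CO}

\subsection{A cycle matroid and a cut matroid}

Whitney~\cite{W32} showed that a graph is planar exactly when its cycle matroid is the cut matroid of a graph. To state the stable version, we allow closed surfaces to be disconnected or non-orientable. The Euler genus of such a surface is the sum of the Euler genera of its components. Let $\surf(G,H)$ be the minimum of
\[
\edit(G,G')+\edit(H,H')+\gamma,
\]
where $G'$ is cellularly embedded in a closed surface of Euler genus $\gamma$ and $H'$ is its geometric dual, with the same edge set.

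\begin{theorem}\label{dual}
There is an absolute constant $C'$ such that, for every pair $(G,H)$ and for $k=\disc(\cycle(G),\cut(H))$, we have $k\le\surf(G,H)\le C'k$.
\end{theorem}

For example, if $\ecycle(G,\Sigma)=\ecut(H,T)$ then $k\le2$. So Whitney-flips and a bounded number of moves turn $G$ and $H$ into dual graphs on a surface of bounded Euler genus.

\section{Rank functions and cycle spaces}\label{sec:rank}

The next result is used in both proofs.

\begin{PR}\label{rank}
For every graph $G$ and every binary matroid $N$ on $E(G)$,
\[
\dist(\cycle(G),N)=O\bigl(\disc(\cycle(G),N)\bigr).
\]
\end{PR}

\begin{LE}\label{small}
For each integer $s\ge0$ there is a constant $c_s$ with the following property. Let $M$ and $N$ be binary matroids with $\disc(M,N)\le k$, whose common cocycles form a space of dimension at most $t$. Suppose that there are $m$ disjoint non-empty sets of size at most $s$, each a cocycle of $M$ or of $N$. Then $m\le c_s(k+t)$.
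\end{LE}
\begin{proof}
We use induction on $s$, with $c_0=0$. By symmetry, at least $m/2$ of the sets are cocycles of $M$. Among these, choose a maximal family $\mathcal D$ whose union $D$ contains no non-empty cocycle of $N$. Deleting $D$ preserves the rank of $N$ and lowers the rank of $M$ by at least $|\mathcal D|$. Hence $|\mathcal D|\le2k$ and $|D|\le2sk$.

The sum of the two cycle spaces loses at most $2|D|$ dimensions when $D$ is deleted. So the common cocycles of $M\setminus D$ and $N\setminus D$ form a space of dimension at most $t'=t+2sk$.

By maximality, each of our cocycles of $M$ outside $\mathcal D$ contains a non-empty cocycle of $N\setminus D$. At most $t'$ of them are themselves cocycles of $N\setminus D$, because disjoint non-empty sets are linearly independent. Each of the others contains such a cocycle of size at most $s-1$. By induction, $m/2\le2k+t'+c_{s-1}(k+t')$.
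\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{rank}}]
Let $M=\cycle(G)$ and $k=\disc(M,N)$. If $M$ and $N$ have a non-empty common cycle, delete one of its elements from both. The dimensions of $M$, $N$ and $M\cap N$ each drop by one, so $\dist$ is unchanged, and $\disc$ does not increase. Dually, we may contract an element of a non-empty common cocycle. Such an element is a loop in neither matroid, so again $\disc$ does not increase.

Thus we may assume that there is no non-empty common cycle or cocycle. Then $GF(2)^E$ is the direct sum of $M$ and $N$. Writing $n=|E|$, we get $\dist(M,N)=n$ and $r_M(E)+r_N(E)=n$.

We may assume that $n>3k$ and that $G$ is connected. Then $r_M(E)\ge(n-k)/2>n/3$. So $G$ has more than $n/3$ vertices and average degree less than six. At least $n/6$ vertices have degree at most $11$, and at least $n/72$ of these are pairwise non-adjacent. Their cuts $\delta_G(v)$ are disjoint and non-empty. Lemma~\ref{small} gives $n\le72c_{11}k$.
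\end{proof}

\section{Proof of Theorem~\ref{main} - two cycle matroids}\label{sec:proof1}

By Proposition~\ref{rank}, it remains to prove that $\edit(G,H)=O(\dist(G,H))$. We will find a set $X$, with $\lambda_G(X)$ small, such that $\gap(G,H)$ vanishes when we contract $X$ and also when we restrict to all but a few edges of $X$. Repeating this with the roles of $G$ and $H$ exchanged reduces the problem to Theorem~\ref{whitney}.

\subsection{Clean pairs}

A \emph{defect} of a pair $(G,H)$ is a cycle of $G$ that is not a cycle of $H$. Distinct vertices $a,b$ of $G$ are \emph{tied} if some set $Q$ of edges has $\partial_GQ=\{a,b\}$ and $|\partial_HQ|\le2$. The pair is \emph{clean} if:
\begin{enumerate}[\;\;\;(C1)]
\item $G$ is connected;
\item $|\partial_HY|\ge4$ for every defect $Y$;
\item any two tied vertices are adjacent in $G$.
\end{enumerate}

\begin{LE}\label{clean}
For every pair $(G,H)$ there is a clean pair $(G',H')$ such that $\gap(G',H')\le\gap(G,H)$, $\gap(H',G')\le\gap(H,G)$ and
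\[
\edit(G,H)\le\edit(G',H')+\gap(G,H).
\]
\end{LE}
\begin{proof}
Whitney-flips give (C1). If a defect $Y$ has $|\partial_HY|=2$, identify these two vertices of $H$. This adds $Y$ to the span of the cycles of $H$. So it lowers $\gap(G,H)$ by one and preserves $\gap(H,G)$. After at most $\gap(G,H)$ such moves, (C2) holds.

Suppose that non-adjacent vertices $a,b$ are tied by $Q$. Add a new edge $e$ to both graphs, with $\partial_Ge=\partial_GQ$ and $\partial_He=\partial_HQ$. In both graphs, each new cycle is the sum of $Q+e$ and an old cycle. Hence both gaps and the space $\partial_H(\cycle(G))$ are unchanged, and $\edit$ does not decrease. Repeating this gives (C3).
\end{proof}

\subsection{The proof}

We need three results, which are proved in the remaining subsections. The first two are used to prove the third.

\begin{LE}\label{defects}
Let $(G,H)$ be a clean pair with $\dist(G,H)\le d$. Then every family of vertex-disjoint circuits of $G$ that are defects has at most $9d$ members.
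\end{LE}

\begin{LE}\label{links}
Let $(G,H)$ be a pair with $\dist(G,H)\le d$. Suppose that $G$ has $p$ vertex-disjoint paths, called \emph{rails}, a set $Z$ of vertices not on the rails, and $n$ paths, called \emph{links}, such that:
\begin{enumerate}[\;\;\;(a)]
\item each link joins two different rails or joins a rail to $Z$, and has no interior vertex in $Z$ or on a rail;
\item no two links share a vertex outside $Z$;
\item $|\partial_HL|\ge4$ for every link $L$.
\end{enumerate}
Then $n=O(d+p+|Z|)$.
\end{LE}

\begin{PR}\label{key}
Let $(G,H)$ be a clean pair with $\dist(G,H)\le d$. Then there are sets of edges $X_0\subseteq X$ such that:
\begin{enumerate}[\;\;\;(1)]
\item $\gap(G[X_0],H[X_0])=0$ and $\gap(G/X,H/X)=0$;
\item $\lambda_G(X_0)=O(d)$ and $|X-X_0|=O(d)$.
\end{enumerate}
\end{PR}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $d=\dist(G,H)$. Take $(G',H')$ from Lemma~\ref{clean} and apply Proposition~\ref{key} to it. Then $\lambda_{G'}(X)=O(d)$, and so $\lambda_{H'}(X)=O(d)$. Put
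\[
(G_1,H_1)=(G'[X_0],H'[X_0]),\qquad(G_2,H_2)=(G'/X,H'/X).
\]
Each edge of $X-X_0$ can be made into a separate component, with two distinct ends, by at most two splittings in each graph. Hence $\edit(G'[X],H'[X])\le\edit(G_1,H_1)+4|X-X_0|$. Lemmas~\ref{separate} and~\ref{clean} now give
\[
\edit(G,H)\le\edit(G_1,H_1)+\edit(G_2,H_2)+O(d).
\]
For $i=1,2$ we have $\gap(G_i,H_i)=0$, and $\gap(H_i,G_i)\le\gap(H,G)$ by Remark~\ref{minors}.

Apply the same argument to each of the pairs $(H_1,G_1)$ and $(H_2,G_2)$. It produces four pairs in which both gaps are zero. By Theorem~\ref{whitney}, each of these consists of equivalent graphs. Thus $\edit(G,H)=O(d)$, and Proposition~\ref{rank} completes the proof.
\end{proof}

\subsection{Proofs of Lemmas~\ref{defects} and~\ref{links}}

\begin{proof}[\textbf{Proof of Lemma~\ref{defects}}]
Let the circuits be $Y_1,Y_2,\ldots$, and put $T_i=\partial_HY_i$. The sets $T_i$ have size at least four and span a space of dimension at most $d$. While some vertex of $H$ lies in at least one and at most seven of the remaining sets $T_i$, discard those sets. Each such step lowers the dimension of the span, so at most $7d$ sets are discarded.

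Suppose that $m$ sets remain. Let $S$ be their union and let $\sigma$ be the sum of their sizes. Then $\sigma\ge4m$ and $\sigma\ge8|S|$. Let $Y$ be the union of the corresponding circuits, so that $\dim\cycle(G[Y])=m$.

The graph $H[Y_i]$ contains $|T_i|/2$ edge-disjoint paths that pair up the vertices of $T_i$. So $H[Y]$ contains $\sigma/2$ edge-disjoint paths with their ends in $S$. Therefore
\[
\dim\cycle(H[Y])\ge\sigma/2-|S|\ge3\sigma/8\ge3m/2.
\]
Hence $m/2\le\disc(G,H)\le d$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{links}}]
\setcounter{claim}{0}
Let $J$ be the union of the rails and links, with $Z$ identified to one vertex $z$. If $Z=\emptyset$, let $z$ be isolated. Every other vertex of $J$ has degree at most three. Let $K=H[E(J)]$ and $d'=d+|Z|$. Then $\dist(J,K)\le d'$.

We first delete at most $3d'$ edges from both graphs to arrange that:
\begin{enumerate}[\;\;\;(i)]
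\item every cycle of $K$ is a cycle of $J$;
\item every cut of $K$ with at most two edges is a cut of $J$.
\end{enumerate}
If (i) fails for a cycle $Y$, pick $v\in\partial_JY-\{z\}$ and delete the edges of $J$ at $v$. This lowers the dimension of $\partial_J(\cycle(K))$, which is $\gap(K,J)$. If (ii) fails for a cut, delete its edges. That cut defines a non-zero linear form on $\cycle(J)/(\cycle(J)\cap\cycle(K))$, and the surviving cycles lie in its kernel. So $\gap(J,K)$ drops. Neither step increases either gap, so there are at most $d'$ steps.

We keep the names $J$ and $K$. The rails have been broken into at most $p'=p+3d'$ paths, which we now call the rails. All but at most $3d'$ links are \emph{intact}, meaning that they have lost no edge. The \emph{rail graph} has the rails and $z$ as its nodes and the intact links as its edges. It has no loops.

An intact link $L$ is \emph{robust} if its ends are joined in $J-E(L)$ by two edge-disjoint paths, and $L$ either ends at $z$ or lies on a circuit of $J$ that avoids $z$.

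\begin{claim}
At most $40(p'+1)$ intact links are not robust.
\end{claim}
\begin{proof}
Suppose otherwise. By Theorem~\ref{mader}, the non-robust links contain a subgraph $R$ of the rail graph that consists of five parallel edges or is simple and $5$-connected. In either case $R$ has more than twice as many edges as nodes. Hence some link $L$ of $R$ is neither the first nor the last link of $R$ along any rail on which it ends. Let $L$ have ends $a$ and $a'$, in nodes $P$ and $P'$.

Let $x$ be an edge of $J$ not in $L$. We find a path from $a$ to $a'$ that avoids $x$ and the edges of $L$. Suppose first that $x$ is in neither $P$ nor $P'$. Delete from $R$ the link $L$ and the node or link containing $x$, if there is one. The nodes $P$ and $P'$ remain connected, and this gives the path. Now suppose that $x$ is in $P$. Walk from $a$ along $P$, away from $x$, to another link of $R$. Cross that link and continue to $a'$ through the connected graph $R-P$. The case where $x$ is in $P'$ is symmetric.

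By Menger's theorem, $a$ and $a'$ are joined by two edge-disjoint paths in $J-E(L)$. If $L$ does not end at $z$, then $P$ and $P'$ are connected in $R-L-z$, so $L$ lies on a circuit avoiding $z$. Thus $L$ is robust, a contradiction.
\end{proof}

By (i), every cut of $J$ is a cut of $K$. With (ii), this shows that $J$ and $K$ have the same bridges and the same series classes. Delete all bridges from both graphs. This does not change their cycles. Every robust link is a series class of $J$, and hence of $K$.

Say that two edges \emph{touch} if they share a vertex of $J$ other than $z$. The classes of the equivalence relation generated by touching are called \emph{zones}. Every circuit of $J$ lies in one zone.

\begin{claim}
There are at most $p'$ zones.
\end{claim}
\begin{proof}
Each zone contains a circuit, and so contains an intact link. Choose one such link from each zone. A circuit of the rail graph extends along the rails to a circuit of $J$, so all its links lie in one zone. Hence the chosen links form a forest in the rail graph.
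\end{proof}

Let $L$ be a robust link and let $K_0$ be the component of $K$ containing it. Since $L$ is a series class of a bridgeless graph, $K_0-E(L)$ is bridgeless, and contracting its components turns $L$ into a circuit. The \emph{beads} of $L$ are the components of $K_0-E(L)$ that contain an edge. Each bead contains at most two vertices of $\partial_KL$, and the other components contain none. By (c), $L$ has at least two beads.

\begin{claim}
Every zone lies in one component of $K$, and every robust link $L$ has a bead $B(L)$ that is a union of zones.
\end{claim}
\begin{proof}
Let $K'$ be $K$ or $K-E(L)$. We show that touching edges of $K'$ lie in the same component of $K'$. Otherwise they lie in edge-disjoint cycles of $K$, since $K'$ is bridgeless. By (i) these are cycles of $J$. They share a vertex other than $z$, which then has degree at least four, a contradiction. This proves the first assertion.

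Let $Q$ be the zone containing $L$. As $L$ ends at $z$ or lies on a circuit avoiding $z$, the set $Q-E(L)$ is still connected under touching. So $Q-E(L)$, and each zone other than $Q$, lies in one component of $K-E(L)$. Take for $B(L)$ a bead that does not contain $Q-E(L)$.
\end{proof}

\begin{claim}
There are at most $4p'$ robust links.
\end{claim}
\begin{proof}
Consider distinct robust links $L$ and $L'$ in the same component $K_0$. The edges of $K_0$ that leave $B(L)$ belong to $L$, so $B(L)\ne B(L')$.

The series class $L'$ lies on a circuit avoiding $L$, so it lies in a bead $W'$ of $L$. Likewise $L$ lies in a bead $W$ of $L'$. Every bead of $L$ other than $W'$ is connected, avoids $L'$ and is incident with an edge of $L$. So it lies in $W$. Symmetrically, every bead of $L'$ other than $W$ lies in $W'$. It follows that the edge sets of $B(L)$ and $B(L')$ are disjoint, are nested, or cover $E(K_0)$.

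Thus the sets $B(L)$ in $K_0$ form a cross-free family of distinct sets of zones. A cross-free family on an $m$-element set has at most $4m$ members. Summing over the components of $K$ and using Claim~2 gives the result.
\end{proof}

Altogether $n\le3d'+40(p'+1)+4p'$. If $p=0$ then $n=0$, so $n=O(d+p+|Z|)$ in all cases.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
\setcounter{claim}{0}

Let $g=\gap(G,H)\le d$. If $g=0$, take $X_0=X=\emptyset$. So assume that $g\ge1$. Let $M=\cycle(G)\cap\cycle(H)$. Choose a connected subgraph $F$ of $G$, with as few edges as possible, such that
\begin{equation}\label{span}
\cycle(F)+M=\cycle(G).
\end{equation}
If $F$ contained a non-empty member of $M$, we could delete one of its edges. Hence $\dim\cycle(F)=g$. Also, $F$ has minimum degree at least two.

The \emph{branch vertices} of $F$ are its vertices of degree at least three. If $F$ is a circuit, we choose one branch vertex arbitrarily. The branch vertices divide $F$ into at most $3g$ \emph{threads}. A vertex of $F$ is \emph{deep} if its distance in $F$ from every branch vertex is at least three. The deep vertices of a thread, if there are any, form a subpath of it, which we call a \emph{rail}. There are at most $3d$ rails, and at most $18d$ edges of $F$ are not on a rail. Let $A$ be the set of deep vertices.

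\begin{claim}
If a deep vertex is adjacent in $G$ to another vertex of $F$, then the two are adjacent in $F$. Every vertex of $G$ has at most five deep neighbours.
\end{claim}
\begin{proof}
Let $R$ be a path of length at most two from a deep vertex $a$ to another vertex $b$ of $F$, with no edge or interior vertex in $F$. We show that $a$ and $b$ are at distance at most $|E(R)|$ in $F$.

Some cycle of $F\cup R$ contains $R$. By~\eqref{span}, adding a suitable cycle of $F$ to it gives $Y\in M$ with $E(R)\subseteq Y\subseteq E(F\cup R)$. The cycle $Y$ uses exactly one edge of $F$ at $a$. Follow the thread from $a$ in that direction until we first reach $b$ or a branch vertex, and call the resulting path $Q$. Its interior vertices have degree two in $F\cup R$, so $E(Q)\subseteq Y$.

Remove the edges and interior vertices of $Q$ from $F\cup R$. The result is connected, and it still satisfies~\eqref{span} because $Y\in M$. By minimality, $|E(Q)|\le|E(R)|\le2$. Since $a$ is deep, $Q$ ends at $b$, as required.

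The first assertion follows, and it shows that a vertex of $F$ has at most two deep neighbours. Any two deep neighbours of a vertex outside $F$ are at distance at most two in $F$, so there are at most five of them.
\end{proof}

Choose a spanning tree of $G$ that contains the rails. Give its edges label zero, and label every other edge by the class of its fundamental circuit in $\cycle(G)/M$. A cycle of $G$ is then a defect exactly when its label is non-zero.

\begin{claim}
Some set $Z$ of $O(d)$ vertices meets every non-zero $A$-path.
\end{claim}
\begin{proof}
Consider a family of vertex-disjoint non-zero $A$-paths. By Theorem~\ref{apaths}, it suffices to show that it has $O(d)$ members.

A member with both ends on one rail determines an interval of that rail, and the path and the interval together form a defect. All ends are distinct, so edge-disjoint intervals give vertex-disjoint circuits. By Lemma~\ref{defects}, at most $9d$ of the intervals are pairwise edge-disjoint. For intervals of a path, the packing and covering numbers are equal. So some set $D$ of at most $9d$ rail edges meets all the intervals. Deleting $D$ divides the rails into at most $12d$ paths, and every member of the family joins two different ones.

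If a member $L$ has $|\partial_HL|\le2$, then its ends are tied. By (C3) and Claim~1 they are adjacent in $F$, so they are the ends of an edge of $D$. There are at most $9d$ such members. Lemma~\ref{links}, applied with $Z=\emptyset$, shows that there are $O(d)$ others.
\end{proof}

\begin{claim}
Some set $S\subseteq V(G)-Z$ of $O(d)$ vertices meets every path from $A-Z$ to $Z$.
\end{claim}
\begin{proof}
Consider a family of paths from $A-Z$ to $Z$ that are pairwise disjoint outside $Z$. By Menger's theorem, it suffices to show that it has $O(d)$ members. We may assume that no member has an interior vertex in $A\cup Z$.

If a member $L$ has $|\partial_HL|\le2$, then its ends are adjacent in $G$ by (C3). By Claim~1, there are at most $5|Z|$ such members. Deleting $Z$ divides the rails into at most $3d+|Z|$ paths. Lemma~\ref{links} shows that there are $O(d)$ other members.
\end{proof}

Let $W$ be the vertex set of the union of those components of $G-S$ that meet $A-Z$. Let $X_1$ be the set of edges with an end in $W$. By Claim~3, $G[X_1]$ avoids $Z$. The boundary of $X_1$ lies in $S$, so $\lambda_G(X_1)\le|S|$. Define $X_0$ to be the union of the blocks of $G[X_1]$ that contain a rail edge, and put $X=X_0\cup E(F)$.

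Remark~\ref{blocks} gives $\lambda_G(X_0)=O(d)$. A rail edge outside $X_0$ is outside $X_1$, so both its ends are in $S\cup Z$. Hence $|X-X_0|\le18d+2|S\cup Z|=O(d)$. This proves (2).

Consider a block of $G[X_0]$, and a rail edge $e$ in it. The circuits through $e$ span the cycle space of the block. Each such circuit has at least two vertices in $A$, so it is an edge-disjoint union of $A$-paths. These paths avoid $Z$, so they have label zero by Claim~2. Thus $X_0$ contains no defect, and $\gap(G[X_0],H[X_0])=0$.

Finally, $E(F)\subseteq X$. By~\eqref{span}, every cycle of $G/X$ therefore has the form $Y-X$ with $Y\in M$, and so is a cycle of $H/X$. This proves (1).\qed

\section{Proof of Theorem~\ref{dual} - a cycle matroid and a cut matroid}\label{sec:proof2}

For a pair $(G,H)$, let $\Pi$ be the binary matrix with rows indexed by $V(G)$, columns indexed by $V(H)$, and entries
\[
\Pi_{vw}=|\delta_G(v)\cap\delta_H(w)|\bmod2.
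\]
Its rank is $\gap(\cut(H),\cycle(G))$. Every row and every column of $\Pi$ sums to zero. We will also use
\begin{equation}\label{euler}
|E|-r_G(E)-r_H(E)=\dim\cycle(G)-\dim\cut(H)\le\dist(\cycle(G),\cut(H)).
\end{equation}

\begin{LE}\label{cover}
Let $d=\dist(\cycle(G),\cut(H))$. Then some set of at most $32d$ rows and columns contains all non-zero entries of $\Pi$.
\end{LE}
\begin{proof}
We mark rows and columns of $\Pi$, and let $\Pi'$ be the submatrix formed by the unmarked ones. If a row of $\Pi'$ has at least one and at most $16$ non-zero entries, mark the columns containing those entries. Treat the columns of $\Pi'$ symmetrically. Each step lowers the rank of $\Pi'$, so at most $16d$ rows and columns are marked in all. At the end, every non-zero row or column of $\Pi'$ has at least $17$ non-zero entries. Let $m$ be the total number of such rows and columns. Then $\Pi'$ has at least $17m/2$ non-zero entries.

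Suppose that a vertex $u$ of $G$ indexes a zero row of $\Pi'$, and that an edge $e$ joins $u$ to another vertex $u'$. Contract $e$ in $G$, calling the new vertex $u'$, and delete $e$ in $H$. This adds row $u$ of $\Pi$ to row $u'$ and removes row $u$. So it does not alter the non-zero entries of $\Pi'$. By Remark~\ref{minors}, it does not increase $\dist(\cycle(G),\cut(H))$. Treat the zero columns of $\Pi'$ symmetrically, and continue as long as possible.

In the resulting pair, at most $m+16d$ vertices of the two graphs are incident with a non-loop edge. By~\eqref{euler}, at most $m+17d$ edges remain. Each edge contributes to at most four entries of $\Pi$. Thus $17m/2\le4(m+17d)$, and $m\le16d$. Take the marked rows and columns together with the non-zero rows of $\Pi'$.
\end{proof}

The construction in the next lemma is classical; see Edmonds~\cite{Edmonds} and Tutte~\cite[Chapter X]{Tutte}.

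\begin{LE}\label{surface}
If $\Pi=0$, then $\surf(G,H)\le|E|-r_G(E)-r_H(E)$.
\end{LE}
\begin{proof}
Each edge has two ends in $G$ and two ends in $H$, where the ends of a loop are regarded as distinct. A \emph{flag} consists of an edge, one of its ends in $G$, and one of its ends in $H$. Since $\Pi_{vw}=0$, the number of flags with ends at $v$ and $w$ is even. Pair these flags arbitrarily, for each $v$ and $w$.

For each flag take a triangle, with corners labelled by its edge $e$ and its vertices $v$ and $w$. Glue two triangles along $ve$ if their flags differ only in the end in $H$. Glue them along $ew$ if their flags differ only in the end in $G$, and along $vw$ if their flags are paired. The result is a closed surface. The sides $ve$ form a cellularly embedded graph $G'$, and the sides $ew$ form its dual $H'$. By Euler's formula, the Euler genus is $|E|-r_{G'}(E)-r_{H'}(E)$.

The graph $G$ is obtained from $G'$ by identifying vertices. Each identification is a Whitney-flip or lowers the rank by one. So $\edit(G,G')\le r_{G'}(E)-r_G(E)$, and likewise for $H$. Adding the three terms gives the result.
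\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{dual}}]
Let $d=\dist(\cycle(G),\cut(H))$. If $G'$ and $H'$ are dual graphs on a surface of Euler genus $\gamma$, then $\cut(H')$ is a subspace of $\cycle(G')$ of codimension $\gamma$. The triangle inequality gives $k\le d\le\surf(G,H)$.

For the other inequality, take the rows and columns given by Lemma~\ref{cover}. Identify the corresponding vertices of $G$ to one vertex, and those of $H$ to one vertex. This takes at most $32d$ moves. In the new matrix $\Pi$, all non-zero entries lie in one row and one column. Since every row and column sums to zero, $\Pi=0$.

The distance between $\cycle(G)$ and $\cut(H)$ is now at most $33d$. By~\eqref{euler} and Lemma~\ref{surface}, the original pair satisfies $\surf(G,H)\le65d$. Finally, $d=O(k)$ by Proposition~\ref{rank}.
\end{proof}

\end{document}
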